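\documentclass[10pt]{article}
\begin{document}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}

\begin{center}
{\bf On nonformality of blow-ups along the Kodaira--Thurston manifold:\\
a proof by one integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

A symplectic form is a closed $2$-form which is nondegenerate at every
point. By theorems of Gromov and Tischler, a closed $2n$-dimensional
manifold with an integral symplectic form embeds symplectically into
$\C P^k$ for every $k \geq 2n+1$ (\cite{Gromov,Tischler}).

The first closed symplectic manifold shown to admit no K\"ahler metric
was the Kodaira--Thurston manifold $\tilde{N}$ (\cite{Thurston}). It is
the product of a circle and the quotient of the Heisenberg group
$\R^3$ by the integer lattice, which acts by
$$
(\xi,\eta,\zeta) \mapsto (\xi+l,\ \eta+m,\ \zeta+l\eta+n),
\qquad l,m,n \in \Z .
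$$
McDuff obtained a simply connected example by blowing up $\C P^5$ along
$\tilde{N}$ (\cite{McDuff}). We recall the construction for a symplectic
embedding $\tilde{N} \subset \C P^k$, $k \geq 5$. The normal bundle is a
complex bundle of rank $k-2$. Its projectivization $E$ is a closed
oriented manifold fibred over $\tilde{N}$ with fibre $\C P^{k-3}$. One
replaces a tubular neighborhood of $\tilde{N}$ by the total space $U$ of
the tautological line bundle over $E$. The result is a closed simply
connected symplectic manifold $X_k$ with $E \subset U \subset X_k$ and
$U$ open.

Closed K\"ahler manifolds are formal (\cite{DGMS}). For a closed simply
connected manifold $X$ this means that its minimal model ${\cal M}(X)$
admits a quasi-isomorphism to $(H^{\ast}(X;\Q),0)$. A quasi-isomorphism is
a homomorphism of graded commutative differential algebras which is
bijective on cohomology. By Sullivan's theorem (\cite{Sullivan}), there
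is always a quasi-isomorphism from ${\cal M}(X) \otimes \R$ to the de Rham
algebra $\Omega^{\ast}(X)$. So for a formal $X$ we have quasi-isomorphisms
\begin{equation}
\Omega^{\ast}(X) \leftarrow {\cal M}(X) \otimes \R \rightarrow
(H^{\ast}(X;\R),0).
\label{formal}
\end{equation}

Babenko and Taimanov announced in \cite{BT1} that $X_k$ is nonformal for
$k \geq 6$. Their proof, which also covers $k=5$, appeared in \cite{BT2}
and analyzes the exact cohomology sequences of the blow-up. Lambrechts and
Stanley derived the result from an algebraic model of the blow-up
(\cite{LS}). The shortest proofs known to us are those of Rudyak and
Tralle (\cite{RT}) and of Cavalcanti (\cite{Cavalcanti}). Both start from
a nontrivial Massey product on $\tilde{N}$, multiply its entries by the
Thom class of $E$, and show that the new product lies outside its
indeterminacy ideal. For this, \cite{RT} uses the cohomology ring of
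$\tilde{N}$ and the Leray--Hirsch description of $H^{\ast}(E)$, while
\cite{Cavalcanti} uses the multiplication rules in $H^{\ast}(X_k)$.

We use a Massey product of the same kind and, as in \cite{RT}, restrict it
to $E$. The simplification is that a single application of Stokes' theorem
replaces all the remaining work. No cohomology group of $\tilde{N}$, $E$
or $X_k$ is computed, and no Massey product on $\tilde{N}$ is needed. The
device of removing the indeterminacy by multiplying with one more class is
known (\cite{Taylor}), and explicit integrals were used to prove
nonformality of other manifolds in \cite{FM,MM}.

\medskip

{\bf Theorem} (Babenko--Taimanov).
{\sl Let $k \geq 6$. The blow-up $X_k$ of $\C P^k$ along any symplectic
embedding of $\tilde{N}$ is not formal.}

\medskip

We omit the sign $\wedge$. Formality enters only through the following
standard fact, which is the vanishing of the Massey product
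$\langle a,b,a \rangle$. For completeness we verify it after the proof of
the theorem.

\medskip

{\bf Lemma.}
{\sl Let $a$ and $b$ be closed forms on a formal manifold, with $a$ of odd
degree and $ab = d\beta$. Then $a\beta = ah + d\gamma$ for some forms $h$
and $\gamma$ with $dh=0$.}

\medskip

{\sl Proof of the theorem.}
Let $\theta$ be the coordinate on the circle. The $1$-forms
$$
x = d\xi, \qquad y = d\eta, \qquad z = d\zeta - \xi\, d\eta, \qquad
t = d\theta
$$
are well defined on $\tilde{N}$. The forms $x,y,t$ are closed, $dz = yx$,
and $xyzt$ is a volume form. We keep the same letters for their pullbacks
under $U \rightarrow E \rightarrow \tilde{N}$.

Let $\tau$ be a Thom form of the line bundle $U \rightarrow E$. It is a
closed $2$-form with compact support in $U$, and its restriction to $E$
represents the Euler class (\cite[\S 6]{BottTu}). Over a fibre
$\C P^{k-3}$ of $E$ the bundle is tautological, so the integral of
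$\tau^{k-3}$ over each fibre is $(-1)^{k-3}$. By Fubini's theorem,
\begin{equation}
\int_E \tau^{k-3}\, xyzt = \pm \int_{\tilde{N}} xyzt \neq 0 .
\label{integral}
\end{equation}

The forms
$$
a = \tau y, \qquad b = \tau x, \qquad \beta = \tau^2 z
$$
have compact support in $U$, so they extend by zero to $X_k$. The first two
are closed, $a$ has degree $3$, and $ab = \tau^2 yx = d\beta$. If $X_k$ is
formal, the lemma gives
$$
\tau^3 yz = \tau y h + d\gamma, \qquad dh = 0 .
$$
Restrict this equality to $U$ and multiply it on the left by the closed
form $\tau^{k-6}xt$. This is the only place where $k \geq 6$ is needed.
Since $xtyz = xyzt$ and $xty = yxt = d(zt)$, we get
$$
\tau^{k-3}\, xyzt = d\left( \tau^{k-5}\, zt\, h +
\tau^{k-6}\, xt\, \gamma \right).
$$
By Stokes' theorem the integral of the left-hand side over the closed
manifold $E$ is zero, contrary to (\ref{integral}). This proves the
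theorem.

\medskip

{\sl Proof of the lemma.}
Take such $a,b,\beta$ in any graded commutative differential algebra over
$\R$, with cohomology $H$. Since $a^2=0$, the element $a\beta$ is closed.
Its class $\mu \in H/[a]H$ depends only on $[a]$ and $[b]$, for the
following reasons.

1) Adding a closed element $h$ to $\beta$ adds $ah$ to $a\beta$.

2) If $b$ is replaced by $b+db'$, we may replace $\beta$ by $\beta - ab'$,
and $a\beta$ does not change.

3) If $a$ is replaced by $a+da'$, where $a'$ has even degree, we may
replace $\beta$ by $\beta + a'b$. Then $a\beta$ changes by
$d(a'\beta + \frac{1}{2}a'a'b)$.

The class $\mu$ is clearly natural under homomorphisms. Hence the property
that $\mu=0$ for all pairs $[a],[b]$ with $[a]$ odd and $[a][b]=0$ passes
through a quasi-isomorphism in both directions. An algebra with zero
differential has this property, because there we may take $\beta=0$. By
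(\ref{formal}), so does $\Omega^{\ast}(X)$, and this is the assertion of
the lemma.

\medskip

{\sl Remark.}
A different choice of $b$ gives the case $k=5$ of \cite{BT2}, by means of
the Massey product used there. Let $\tilde{N}$ be embedded into $\C P^5$
with its standard symplectic form $xt+yz$. Let $b$ be a closed form on
$X_5$ representing the pullback of the symplectic class of $\C P^5$. Since
$U$ deformation retracts onto $E$, on $U$ we have $b = xt+yz+d\lambda$ for
some $1$-form $\lambda$. Put $a = \tau y$ and
$\beta = \tau(zt - y\lambda)$, extended by zero. Then $ab = d\beta$ and
$a\beta = \tau^2 yzt$. If $X_5$ were formal, we would have
$\tau^2 yzt = \tau yh + d\gamma$ with $dh=0$. Multiplying by $x$ gives
$$
\tau^2\, xyzt = -\,d(\tau z h + x\gamma)
$$
on $U$. This contradicts (\ref{integral}), which also holds for $k=5$.

\begin{thebibliography}{99}

\bibitem{Gromov}
M. Gromov, A topological technique for the construction of solutions of
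differential equations and inequalities, Actes du Congr\`es International
des Math\'ematiciens (Nice, 1970), vol. 2, 221--225.

\bibitem{Tischler}
D. Tischler, Closed $2$-forms and an embedding theorem for symplectic
manifolds, J. Differential Geom. {\bf 12} (1977), 229--235.

\bibitem{Thurston}
W. Thurston, Some simple examples of symplectic manifolds,
Proc. Amer. Math. Soc. {\bf 55} (1976), 467--468.

\bibitem{McDuff}
D. McDuff, Examples of simply-connected symplectic non-K\"ahlerian
manifolds, J. Differential Geom. {\bf 20} (1984), 267--277.

\bibitem{DGMS}
P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of
K\"ahler manifolds, Invent. Math. {\bf 29} (1975), 245--274.

\bibitem{Sullivan}
D. Sullivan, Infinitesimal computations in topology,
Publ. Math. IH\'ES {\bf 47} (1977), 269--331.

\bibitem{BT1}
I. K. Babenko, I. A. Taimanov, On existence of nonformal simply connected
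symplectic manifolds, Russian Math. Surveys {\bf 53} (1998), 1082--1083.

\bibitem{BT2}
I. K. Babenko, I. A. Taimanov, On nonformal simply connected symplectic
manifolds, Siberian Math. J. {\bf 41} (2000), 204--217;
arXiv:math/9811167.

\bibitem{LS}
P. Lambrechts, D. Stanley, The rational homotopy type of a blow-up in the
stable case, Geom. Topol. {\bf 12} (2008), 1921--1993; arXiv:0706.1363.

\bibitem{RT}
Yu. Rudyak, A. Tralle, On Thom spaces, Massey products and non-formal
symplectic manifolds, Internat. Math. Res. Notices (2000), no. 10,
495--513; arXiv:math/9907035.

\bibitem{Cavalcanti}
G. R. Cavalcanti, The Lefschetz property, formality and blowing up in
symplectic geometry, Trans. Amer. Math. Soc. {\bf 359} (2007), 333--348;
arXiv:math/0403067.

\bibitem{Taylor}
L. R. Taylor, Controlling indeterminacy in Massey triple products,
Geom. Dedicata {\bf 148} (2010), 371--389.

\bibitem{FM}
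M. Fern\'andez, V. Mu\~noz, An $8$-dimensional non-formal simply connected
symplectic manifold, Ann. of Math. {\bf 167} (2008), 1045--1054;
arXiv:math/0506449.

\bibitem{MM}
L. Mart\'{\i}n-Merch\'an, Compact holonomy ${\rm G}_2$ manifolds need not
be formal, arXiv:2409.04362.

\bibitem{BottTu}
R. Bott, L. W. Tu, Differential Forms in Algebraic Topology,
Springer, 1982.

\end{thebibliography}

\end{document}
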